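# Garbled RAM for Short Words with $\tilde O(\log^2 T)$ Ciphertexts per Step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of garbling a RAM program that runs for $T$ steps on words of $W$ bits. The best known symmetric-key schemes spend about $\lambda(W\log T+\log^3T)$ bits per step, where $\lambda$ is the security parameter. The cubic term pays for a recursive position map, and it dominates at the standard word size $W=\Theta(\log T)$.

We remove this term. In the random oracle model, we garble a RAM program with $\lambda(W+\log T)\log T\cdot\mathrm{poly}(\log\log T)$ bits per step. The construction adapts the method of Asharov, Lin, and Shi (SODA'21) for sorting short keys. It separates metadata from payload, and it uses an inefficient solution only inside small chunks and across whole chunks. The main new component is a garbled memory for very short values that may err on a small fraction of its operations.

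## 1 Introduction

A garbled circuit [Yao86] lets an evaluator compute on an encoded input while learning only the output. Garbled RAM, introduced by Lu and Ostrovsky [LO13], does the same for random-access programs without scanning the memory at every step. Its main cost measure is the number of garbled bits per step. In the comparisons below, the memory size and the running time $T$ are polynomially related.

Early constructions [LO13, GLO15] established feasibility. EpiGRAM [HKO22] made the cost linear in $\lambda$, at $O(\lambda(W\log^2T+\log^4T))$ bits per step. NanoGRAM [PLS23] reached $\lambda(W\log T+\log^3T)$, up to $\mathrm{poly}(\log\log T)$ factors. Tri-state circuits [HKO23] give $O(\lambda\log^3T\log\log T)$ for $W=\Theta(\log T)$. PicoGRAM [GTRS25] reduces the lower-order factors under the DDH assumption and keeps the cubic term.

The natural target is $\lambda W\log T$, that is, one ciphertext for each bit that an oblivious RAM must move [LN18]. These schemes approach it only when $W$ is about $\log^2T$ or larger. To our knowledge, whether it can be approached for ordinary words has remained open.

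**Main result 1: garbled RAM without the cubic term.**

**Theorem 1.1.** *Consider a RAM program with $N\le T$ words of $W$ bits that runs for $T$ steps, each computed by a circuit of size $S$. For $\lambda\ge\log T$, it can be garbled in the random oracle model using*
$$O(\lambda TS)+\lambda T\,(W+\log T)\log T\cdot \mathrm{poly}(\log\log T)$$
*bits. Evaluation errs with probability $T^{-\Omega(\log\log T)}$. A distinguisher making $q$ oracle queries has advantage at most $q2^{-\lambda}+T^{-\Omega(\log\log T)}$.*

For the usual word RAM, this is $\lambda\log^2T\cdot\mathrm{poly}(\log\log T)$ bits per step. Thus the target is met, up to $\mathrm{poly}(\log\log T)$ factors, for every $W\ge\log T$. No cryptographic function is evaluated inside a garbled circuit.

**Main result 2: a lossy memory for metadata.** The recursive position map is replaced by the following object.

**Theorem 1.2 (informal; see Theorem 5.1).** *A memory for values of $O(\log\log T)$ bits can be garbled with $\lambda\log^2T\cdot\mathrm{poly}(\log\log T)$ bits per operation, if an inverse-polylogarithmic fraction of its answers may be wrong. The error bound requires that no address repeats too often in a short interval. Obliviousness holds for all sequences.*

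## 2 Technical Highlight

Asharov, Lin, and Shi [ALS21] build small compaction circuits from two ideas. First, the expensive computation touches only metadata, while payloads move through a cheap network. Second, an inefficient solution becomes affordable when used in two ways: inside small chunks, where its overhead is tiny, and on whole chunks, where its metadata cost is amortized. They obtain a relaxed primitive in this way and then upgrade it to an exact one.

Our plan has three steps. Write $L\approx\log T$.

1. Use an inefficient garbled RAM inside chunks of polylogarithmic size. This gives a store that costs about $(W+L)L$ ciphertexts per operation, provided that the reader knows a random label of the record it wants.
2. Build a lossy memory that lets the reader recover this label most of the time.
3. Repair the rare failures with the recursive garbled RAM, applied to whole chunks.

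### 2.1 Warmup: Where the Third Logarithm Comes From

A label has $L$ bits, and sending a bit to a random location costs about $L$ ciphertexts. One access to the store therefore costs $L^2$. The recursive position map makes $L$ such accesses to find one label.

A hierarchy of shuffled tables [GO96] has the same cost. It has $L$ levels, each level shuffles $L$ bits per operation, and a shuffle costs $L$ per bit.

### 2.2 Our Approach in a Nutshell

We use a hierarchy in which only $\mathrm{poly}(\log L)$ bits per operation are shuffled at each level. These bits consist of fingerprints and short *hints*. The long pointers between levels do not depend on the input, so the garbler writes them directly into ciphertexts and nobody has to route them. An operation follows these pointers through randomly placed circuits, never entering a circuit twice. A loose compactor supplies fresh circuits to operations that finish early.

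A hint is too short to contain a label. However, the hint, the address and the current time usually determine a *tag* that is unique to the last write. The writer and the reader hash this tag into two copies of one table of random labels.

Finally, the program waits whenever this mechanism fails. An exact but slow archive answers one query at fixed intervals, so the evaluator cannot tell when a failure occurred.

### 2.3 Additional Related Work

Passing control among one-time garbled circuits follows [GLO15], and routing by translating wire keys follows [HKO22, HKO23]. Hiding a walk by permuting the nodes of each level is familiar from garbled branching programs [KJGB06].

Sections 4.1–4.4 reconstruct known tools in our model. These are the lazy permutation network [HKO22], recursion on positions [SCSL11], bucketed hierarchies [FNR+15], and NanoGRAM's small garbled memories inside buckets. In particular, the bound in Corollary 4.5 is that of [PLS23].

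Our archive stores merge decisions in place of records, as in Chazelle's range trees [Cha88]. Deriving labels from an address and a counter appears in Freecursive ORAM [FRK+15], which uses a pseudorandom function for this purpose. Much stronger assumptions, such as indistinguishability obfuscation, give succinct garbled RAM [CH16]. We consider only symmetric-key techniques.

## 3 Preliminaries

**Notations.** Logarithms are binary, and $T$ is sufficiently large. Put
$$L=\lceil2\log T\rceil+1,\qquad E=L^{20}.$$
Let $c$ be the least power of two with $2^c\ge L^{22}$, so $c=O(\log L)$. The notation $\tilde O$ hides $\mathrm{poly}(\log L)$ factors. *Negligible* means $T^{-\Omega(\log\log T)}$.

Each data structure performs at most $n\le T^2$ operations, where $n$ is a power of two. They are numbered from zero. A *$j$-epoch* is an interval $[e2^j,(e+1)2^j)$, and it is a *first half* or a *second half* according as $e$ is even or odd. The *$j$-window* of operation $t$ is the preceding $j$-epoch if $t$ lies in a second half, and is empty otherwise. The $i$-windows of $t$ for $i<j$ partition the earlier operations of its $j$-epoch.

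We use the following standard circuits.

- Sorting $z$ strings of $B$ bits takes $O(zB\log^2z)$ gates [Bat68].
- Any permutation of these strings can be realized with $O(zB\log z)$ gates by setting control bits [Wak68].
- A $k$-wise independent function on $O(L)$ bits takes $\tilde O(kL)$ gates. Evaluate a random polynomial using fast field multiplication [Sch77].

Markov's inequality gives, for a nonnegative integer random variable $X$,
$$\mathbb E[X(X-1)\cdots(X-k+1)]\le\mu^k\quad\Longrightarrow\quad\Pr[X\ge k+\beta\mu]\le\beta^{-k}.\tag{1}$$

**Fact 3.1 (loose compaction [Pip96; ALS21, Section 4.3]).** *For every sufficiently large power of two $z$, there is a bipartite graph with $z$ left vertices, $z/2$ right vertices and degree $O(1)$, together with a circuit of size $O(z\log z)$. Given the indicator of a set of at most $z/128$ left vertices, the circuit selects a matching that covers the set.*

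The graph joins each input of the loose compactor in [ALS21] to the $O(1)$ outputs it can reach. Running the compactor with input indices as payloads identifies the matching.

### 3.1 Garbled RAM

A RAM program has a public step circuit, which maps its state and the last word read to a new state and a memory request. The input is the initial memory, and the output is part of the final state.

A garbling scheme produces a garbled program and an encoding of the input, from which the output can be computed. We use selective simulation security. For every fixed input, this pair must be indistinguishable from a pair generated from the program and its output alone. All parties have access to a random oracle $H$.

### 3.2 Operational Model

A *network* is a collection of Boolean circuits called *units*. A unit takes an incoming *token*, some constants, and wires *imported* from other units. It outputs a new token and a selector, which chooses the next unit from a list of successors. The first unit receives the input as its token, and a designated last unit produces the output.

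The circuits, the imports and the lengths of the lists are fixed and public. The constants and the *contents of the successor lists* are sampled by the garbler and are hidden. The *size* of a unit is its number of wires plus $d(1+m)$, where $d$ is the length of its list and $m$ is the length of its outgoing token.

A run is *valid* if no unit executes twice and every import comes from a unit already executed. Its *trace* is the sequence of executed units.

**Lemma 3.2.** *Suppose that, for every input, a network has a valid run with the right output except with probability $\epsilon$. Suppose also that its trace is $\epsilon$-close to a fixed, efficiently samplable distribution. If it has total size $s$ and $2^{O(\lambda)}$ units, then it can be garbled with $O(\lambda s)$ bits and distinguishing advantage at most $q2^{-\lambda}+2\epsilon$.*

*Proof.* Pad each successor list to a power of two. XOR the selector with a random hidden mask, reorder the list accordingly, and decode the masked selector into wires $e_1,\dots,e_d$, exactly one of which is 1.

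Give every wire a 0-key and a 1-key. Each has $\lambda$ random bits and a color bit, and the two colors are opposite and randomly assigned. Give every unit $v$ a random $\lambda$-bit key $k_v$. To encrypt under a list of keys, XOR the message with $H(\text{position of the ciphertext},\text{keys})$. For unit $v$, publish the following ciphertexts, always including $k_v$ among the keys.

1. The keys representing its constants, and the color-to-value maps of the wires $e_i$. For the last unit, include these maps for the output wires.
2. The usual garbled table of each gate, with rows ordered by color.
3. Under the 1-key of $e_i$, the name and key of the $i$-th successor.
4. Under the 1-key of $e_i$ and the $b$-key of an outgoing wire, the $b$-key of the corresponding incoming wire of that successor. The two rows are ordered by color.

The encoded input consists of the first unit's key and the keys representing the input. The evaluator can then follow the run, and the size bound is immediate.

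Fix a valid run. Call a key *active* if it belongs to an executed unit or represents the value of a wire in such a unit. Call a ciphertext *open* if all its encryption keys are active. Since each unit is entered at most once, open ciphertexts contain no inactive key.

Replace all other ciphertexts by uniform strings. The view is now independent of the $\lambda$ random bits of every inactive key. The two experiments agree until the distinguisher queries the pad of a replaced ciphertext. A query names one position, so this happens with probability at most $q2^{-\lambda}$. This argument is unaffected by cycles among the keys.

In the modified experiment, the active keys, their colors and the masked selectors are uniform and independent. Everything else in the open ciphertexts is determined by the trace and the output. A simulator samples the trace and generates this view. ∎

**Procedures.** A procedure is a chain of units, one more than the number of calls it makes. Later units import its local variables. A caller appends to the argument its own index among the callee's possible callers, and the callee uses this index to return. Each pair of a call site and a possible callee adds size $O(B)$, where $B$ bounds the lengths of the argument, the result and the index.

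**Threads and objects.** A *thread* is a sequence of procedures, called steps, of which a prefix is called in order. Each step imports the state of the preceding one. An *object* is a data structure built into a thread, its *owner*. Its operations occupy fixed places in the owner's code, and a hidden flag may make any of them *idle*. Its *cost* is its size per operation.

An object is *oblivious* if the following holds, up to negligible error, for every fixed sequence of operations. The run is valid, the answers follow a deterministic specification, and the trace is distributed as for idle operations.

Objects use independent coins. Once all other coins are fixed, the operations issued to an object are fixed as long as its answers follow the specification. We may therefore replace oblivious objects, one at a time, by their specifications and independently sampled traces.

## 4 Useful Gadgets

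### 4.1 Switch and Dispatcher

Consider a thread with $z$ steps, where $z$ is a power of two, and two lists of at most $z$ procedures. A *switch* lets each step call the next unused procedure of either list. The starting offsets in the lists are imported.

**Fact 4.1.** *A switch for $B$-bit calls has size $O(z\log z\,(B+\log z))$. Its trace depends only on the offsets and the chosen lists.*

*Proof.* The thread keeps a counter for each list. Each list has a butterfly of forwarding procedures. At stage $s$, a call from step $i$ to position $p$ uses the procedure named by the low $s$ bits of $p$ and the remaining bits of $i$.

Two calls to the same list from steps $i<i'$ satisfy $0<p'-p\le i'-i$. If they met at stage $s$, then $i'-i<2^s$ and $2^s$ would divide $p'-p$. This is impossible. ∎

A binary tree of threads, each with a switch, is a *dispatcher*. It lets an owner call distinct members of a list of $z$ procedures in any order. A tree vertex above $m$ leaves receives at most $m$ calls, so $m$ steps suffice for it. The total size is $O(z\log^2z\,(B+\log z))$, and the trace depends only on the positions called.

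### 4.2 Small RAM

**Lemma 4.2.** *A RAM with $z$ operations on at most $z$ words of $B$ bits has an oblivious implementation with zero error and cost $B\cdot\mathrm{poly}(\log z)$.*

*Proof.* We first build a store in which putting a record returns a *handle*, and each handle may be used once to get its record back.

At the start of each second-half $j$-epoch, take the $2^j$ records of the preceding epoch, using blanks where nothing was put, and add $2^j$ dummies. Apply a hidden uniform permutation. Each resulting position has a procedure that returns its content, and these procedures share a dispatcher.

The handle of operation $t$ consists of $t$ and its positions in all tables that will contain it. It is a hidden constant. Every operation makes one call for each nonempty window. It uses the handle's position if the requested record is in that window, and its own dummy's position otherwise. In each table, the called positions are a uniform sequence of distinct positions.

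To obtain a RAM, keep a binary trie on the addresses. Each internal vertex holds its children's handles, and the owner holds the root's handle. An access gets the vertices along one path and puts fresh copies from the bottom up. Missing vertices are handled by idle gets. This takes $O(\log z)$ store operations, and the records requested depend only on the address sequence. ∎

### 4.3 Cascade

Suppose that each operation supplies a blank or a $B$-bit entry. An entry contains an identifier and a random string determined by that identifier. Let $k=L\lceil\log L\rceil$. Fix $K=2^\kappa$ with $k\le K\le2L^2$, and put $Z=4K$.

For each finished $j$-epoch with $j\ge\kappa$, a *cascade* computes $2^{j-\kappa}$ buckets of $Z$ slots. Bucket $v$ holds the latest entry in that epoch for each identifier whose string begins with $v$. Entries are sorted by identifier.

**Fact 4.3.** *A cascade is an ordinary circuit of cost $\tilde O(BL)$. If the identifier sequence is fixed and the strings are $k$-wise independent and uniform, a bucket overflows with only negligible probability.*

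*Proof.* At level $\kappa$, sort the $K$ entries and remove superseded ones. At the next levels, buckets $v0$ and $v1$ are obtained from bucket $v$ of the two halves, by a constant number of sorts on $O(Z)$ entries. Each level costs $\tilde O(B)$ per operation. By (1) with $\mu=K$, a given bucket overflows with probability at most $2^{-k}$. ∎

The circuit can also output each slot's *origin*, namely the half and the slot from which its entry came. At level $\kappa$, the origin is an offset in the epoch. An origin has $O(\log L)$ bits.

### 4.4 Labeled Store

A *labeled store* supports $\mathsf{Put}(x,R[x],\text{record})$ and $\mathsf{Get}(x,R[x])$. Here $x$ is an $O(L)$-bit identifier and $R[x]$ is its $L$-bit label. A get returns the latest record put under $x$, if there is one.

**Lemma 4.4.** *There is a labeled store for $B$-bit records with cost $\tilde O((B+L)L)$ and the following property. Fix the types and identifiers of the operations, with at most one get per identifier, and choose the labels independently and uniformly. Then, up to negligible error, the run is valid, all answers are right, and the trace is distributed as for idle operations. The records may depend on the labels.*

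*Proof.* Let $K$ be the least power of two that is at least $k$. Give each operation a *path*, which is its label if it is a get and a fresh hidden random string otherwise. The paths are independent and uniform. Run one cascade on the puts, with labels as strings. Run a second on the paths, with operation numbers as identifiers.

For each $\kappa\le j<\log n$, each $j$-epoch and each prefix $v$ of length $j-\kappa$, create a thread called a *station*. It has a setup step and $Z$ further steps. At the start of the epoch, the owner calls the setup step, which loads bucket $v$ of the puts in the $j$-window into a small RAM.

An operation scans the earlier puts of its own $\kappa$-epoch and calls the next step of the current level-$\kappa$ station. A station step searches its small RAM for the identifier by binary search. Unless it is at the last level, it then uses a switch to call the current station one level higher whose prefix agrees with the path. The answer from the lowest level is the latest one, and it is returned.

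In a first half, the switch's offsets are zero. In a second half, they are the numbers of paths in the first half that begin with $v0$ and $v1$. The owner computes these from the second cascade.

Except with negligible probability, no bucket overflows and no station receives more than $Z$ calls. The trace then depends only on the paths and on the independent traces of the small RAMs. Each level has $n/K$ stations, each of size $Z\cdot\tilde O(B+L)$. ∎

**Corollary 4.5.** *A RAM with $M\le T^2$ words of $B$ bits and $T\cdot\mathrm{poly}(L)$ or fewer operations has an oblivious implementation of cost $\tilde O((B+L\log M)L)$.*

*Proof.* Use the trie of Lemma 4.2, with one labeled store for internal vertices and another for leaves. A handle is now an operation number together with a fresh hidden label. ∎

### 4.5 Archive

An *archive* receives a stream of records and blanks. A record has $B\ge L$ bits and includes an address. After every $L^5$ stream items, the archive answers one query for the latest record with a given address.

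**Lemma 4.6.** *There is an oblivious archive for $O(T)$ stream items, of total size $T\cdot\tilde O(BL)$.*

*Proof.* Let $K$ be the least power of two that is at least $L^2$. Run a cascade with addresses as identifiers and a $k$-wise independent hash as strings. Keep two RAMs from Corollary 4.5. The first stores the origins of each bucket as one word of $\tilde O(L^2)$ bits. The second stores each group of $K$ consecutive stream items as one word.

A query scans the unfinished group directly. Then, in each window, it considers the bucket selected by the hash of the requested address. For each of its $Z$ slots, it follows the origins back to a stream position and reads that item. It returns the latest item found with the right address. The desired record is among those examined, since it is either in the unfinished group or in one of these buckets.

A query reads $O(L^4)$ words from the first RAM and $O(L^3)$ from the second. Including writes, the first RAM performs $O(T/L)$ operations of cost $\tilde O(L^3)$. The second performs $O(T/L^2)$ operations of cost $\tilde O(BL^3)$. All of them follow a fixed schedule. ∎

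## 5 Lossy Memory from Loose Compaction

A *lossy memory* has $n=2^\nu\ge E$ keys and supports $n$ operations. The garbler fixes an $L$-bit constant $R[x]$ for each key $x$. A non-idle operation supplies a key and a *hint* of $O(\log L)$ bits. It returns a constant, a hint or a failure symbol, marked by type.

An operation on $x$ is *correct* if it returns $R[x]$ when it is the first operation on $x$, and otherwise returns the hint supplied by the previous operation on $x$.

**Theorem 5.1.** *There is a lossy memory of cost $\tilde O(L^2)$, using a random hash function $g$, with the following properties.*

1. *For every $g$ and $R$, it is oblivious with zero error. The types of its answers and the hints it returns depend only on $g$ and the operations.*
2. *If an operation on $x$ returns a constant, that constant is $R[x]$. This happens at most once for each $x$.*
3. *Fix a planned sequence of at most $n$ keys, in which no key occurs more than $L$ times among any $E$ consecutive positions. Except with negligible probability over $g$, the following holds for every execution. If it follows a prefix of the plan, with idle operations inserted anywhere and $D$ keys replaced arbitrarily, then at most $L^7(n/E+D)$ non-idle operations are incorrect.*

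We describe the construction and then establish these properties in order.

### 5.1 Lossy Memory Algorithm

Let $g$ map keys to $\nu+c$ bits, and let it be $L(c+1)$-wise independent. Write $v_j(x)$ for the first $j$ bits of $g(x)$. The next $c$ bits are the *level-$j$ fingerprint* of $x$.

For each $0\le j\le\nu$ and each $j$-epoch, there are $z_j=4c2^j$ procedures called *nodes*:

- $c2^j$ *regular* nodes $(v,i)$, where $v\in\{0,1\}^j$ and $0\le i<c$;
- $z_{j-1}$ *primary spares*, indexed by the node names of level $j-1$;
- $z_{j-1}/2$ *secondary spares*.

At level 0, the last two classes are simply $3c$ spares. Every operation visits one node at each level, in its current epoch. Its *depth* is the last level at which it visits a regular node.

Each node receives a *header* at the start of its epoch. The header of a regular node $(v,i)$ at level $j$ has an entry for each operation in the $j$-window that visited a node $(v,\cdot)$. The entry gives that operation's level-$j$ fingerprint, its depth, and a hint specified in Section 5.2.

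Below level $\nu$, every header also names an *escape* at the next level. In a first half, the escape of node $u$ is primary spare $u$. Exactly $2^j\le z_j/128$ nodes are visited in that half. We match their names to distinct secondary spares by Fact 3.1. In the second half, the escape of $u$ is its matched spare if the name $u$ was visited in the first half. Otherwise it is primary spare $u$.

A regular node $(v,i)$ at level $\nu$ holds all pairs $(x,R[x])$ with $v_\nu(x)=v$, provided that there are at most $c$ of them. Otherwise it holds none.

> **Algorithm 5.2 (operation on key $x$).** Start at the first regular node of level 0. At a regular node of level $j$:
>
> 1. If a header entry has the fingerprint of $x$, take its hint as the answer.
> 2. Otherwise, if $j=\nu$, answer $R[x]$ if the node holds it, and fail if it does not.
> 3. Otherwise, let $i$ be the number of earlier visits to nodes $(v_{j+1}(x),\cdot)$ in the current $(j+1)$-epoch. If $i<c$, call $(v_{j+1}(x),i)$ and pass along all headers seen. If $i=c$, fail.
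>
> Once the answer or failure is determined, follow escapes to level $\nu$. Return the answer and the route taken. An idle operation starts at a spare of level 0 and follows escapes throughout.

**Claim 5.3.** *The number $i$ in Step 3 is determined by the headers seen. No node is visited twice. Moreover, the operations that visit regular nodes of level $j$ in one $j$-epoch have distinct keys.*

*Proof.* Consider an earlier visitor counted in Step 3. It lies in our $s$-window for exactly one $s\le j$. It visited $(v_s(x),\cdot)$, so it appears in the header we read at level $s$. We did not stop there, so its fingerprint differs from ours. In particular, its key is not $x$, which proves the last assertion.

The same observation applies to every entry we have seen. Its fingerprint shows the first bit at which its hash differs from $g(x)$. Hence $i$ is the number of entries that agree with $g(x)$ through bit $j+1$ and have depth at least $j+1$. Regular nodes are therefore used consecutively, without repetition.

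For spares, use induction on the level. Primary spare $u$ can be called in a second half only if node $u$ was unvisited in the first half. A secondary spare is assigned to at most one node. ∎

Level $\nu$ has only one epoch, so Property 2 follows.

### 5.2 Implementing the Algorithm in a Network

**Computing the headers.** For each finished $j$-epoch, the owner computes an array indexed by node names. The entry of a visited node contains its visitor's key, hash and route, together with a hint. At level 0, this is the hint that the operation supplied.

When a $(j+1)$-epoch ends, the owner combines the arrays of its two halves as follows.

1. For every $v$, compare the entries of the regular nodes $(v,\cdot)$ in the two halves. Where the keys agree, overwrite the first half's hint with the second half's.
2. Forward each entry to the next node on its route.

A node has $O(c)$ possible predecessors, and an entry has $\tilde O(L)$ bits. Thus this takes $\tilde O(L)$ gates per node. The array of a first half supplies the header entries for the second half, as well as the input to Fact 3.1. The matching takes $O(L)$ gates per node.

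**Hiding the walk.** For each level and epoch, the garbler assigns the nodes to public positions by an independent uniform permutation. All positions have the same public circuits and the same padded list lengths. A node's name, constants, callers and callees are hidden. The owner sends the headers through a permutation circuit with hidden control bits, and each position imports the corresponding output.

By Claim 5.3, the visited nodes are distinct. Their names do not depend on the permutations. The trace in each level and epoch is therefore a uniform sequence of distinct positions. This proves Property 1.

**Cost.** A header has $\tilde O(1)$ bits, so permuting the headers takes $\tilde O(L)$ gates per node. A node has $O(c)$ callers and callees, $\tilde O(L)$-bit tokens and $\tilde O(L)$ gates. There are $4cn$ nodes at each of at most $L$ levels. Including the evaluation of $g$, the cost is $\tilde O(L^2)$.

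### 5.3 Counting the Errors

Call an operation *blocked* if one of the following happens:

- it sees a matching fingerprint that belongs to a different key;
- it finds $i=c$ in Step 3;
- it fails in Step 2.

**Claim 5.4.** *The number of incorrect operations is at most $L+1$ times the number of blocked operations.*

*Proof.* An unblocked operation that is the first on its key in a $j$-epoch reaches a regular node of level $j$. In particular, an unblocked first operation on $x$ returns $R[x]$.

Now let $t$ be unblocked, and let $t'$ be the previous operation on its key $x$. Suppose that $t'$ lies in the $j$-window of $t$. For $s\le j$, let $t_s$ be the first operation on $x$ in the $s$-epoch of $t'$.

Suppose that no $t_s$ is blocked. We show by induction that the level-$s$ entry of $t_s$ is regular and carries the hint of $t'$. This holds for $t_0=t'$. If $t_{s+1}=t_s$, its entry is forwarded with the same hint, because $t'$ is the last operation on $x$ in this epoch. Otherwise, $t_{s+1}$ lies in the first half and $t_s$ in the second, and the overwrite copies the hint. Operation $t$ reaches level $j$ and finds this entry, so it is correct.

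An incorrect, unblocked $t$ can thus be charged to a pair $(t_s,s)$ with $t_s$ blocked. This pair determines $t'$ as the last operation on $x$ in that $s$-epoch, and hence determines $t$. ∎

Let $y_1,y_2,\dots$ be the plan. For $j<\nu$, let $Y_j(p)$ be the set of keys planned within distance $2^{j+1}$ of position $p$. Let $Y_\nu(p)$ contain all keys. Call $p$ *bad* if, for some $j$, the set $Y_j(p)\setminus\{y_p\}$ contains either

- $c$ keys whose hashes agree with $g(y_p)$ on the first $j$ bits, or
- one key whose hash agrees with $g(y_p)$ on the first $j+c$ bits.

**Claim 5.5.** *Except with negligible probability, there are $O(cL^5n/E)$ bad positions.*

*Proof.* Fix an interval of $2^j$ positions and a $j$-bit prefix. The probability that $L$ distinct keys of the interval have this prefix is at most $1/L!$. By a union bound, we may assume that this never happens.

Divide the plan into segments of $E$ positions. Fix a segment, a level $j$ and one of the two conditions. A *witness* is a position $p$ in the segment together with keys satisfying that condition. Its keys include $y_p$. Since $|Y_j(p)\setminus\{y_p\}|\le2^{j+2}$, the expected number of witnesses is at most
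$$E\cdot\max\{4^c/c!,\ 4\cdot2^{-c}\}\le1/L.$$
By the independence of $g$, the probability of $L$ witnesses with pairwise disjoint key sets is at most $L^{-L}$.

Otherwise, a maximal disjoint family gives a set of at most $L(c+1)$ keys that meets every witness. So every position $p$ with a witness shares its $j$-bit prefix with some key $y^*\in Y_j(p)$ from this set.

For fixed $y^*$, the positions of the segment with $y^*\in Y_j(p)$ are covered by $O(L)$ intervals of length $2^j$. Indeed, if $2^{j+1}>E$, two intervals cover the whole segment. If not, only the at most $3L$ occurrences of $y^*$ in this segment and its neighbors matter.

Each interval has fewer than $L$ distinct keys with the required prefix, and each key occurs at most $L$ times in the segment. Thus $y^*$ accounts for $O(L^3)$ positions. Summing over keys, conditions and levels gives $O(cL^5)$ per segment. ∎

Consider a blocked operation that is neither bad nor replaced. It cannot have failed in Step 2. Inserting idle operations only increases distances, so one of the operations blocking it was replaced. If it was blocked at level $j$, or while trying to enter level $j$, the two operations share a $j$-bit prefix and a $(j+1)$-epoch.

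Fix the replaced operation and $j$. The operations in that epoch that have this prefix and are neither bad nor replaced have at most $c$ distinct keys. By Claim 5.3, each key visits regular nodes of levels $j-1$ and $j$ only $O(1)$ times in the epoch. Hence one replacement accounts for $O(cL)$ blocked operations over all levels.

There are therefore $O(cL^5n/E+cLD)$ blocked operations. Claim 5.4 gives Property 3, completing the proof of Theorem 5.1. ∎

## 6 Exact RAM from Lossy Memory

**Theorem 6.1.** *Every program as in Theorem 1.1 has an efficiently samplable network of size $O(TS)+T\cdot\tilde O((W+L)L)$ that satisfies the hypotheses of Lemma 3.2 with negligible $\epsilon$.*

Theorem 1.1 follows from this theorem and Lemma 3.2.

### 6.1 Requests, Hints and Tags

**The cache.** The program accesses memory through a cache, kept as a balanced search tree in a RAM with $O(E)$ words. A miss on address $a$ issues $\mathsf{Fetch}(a)$. When the cache holds $E$ addresses, it issues $\mathsf{Flush}(a)$ for each and empties itself. Before the program starts, we flush the $N$ input words.

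There are at most $T$ fetches and $2T$ flushes, and their sequence depends only on the program and its input. For each address, flushes and fetches alternate, beginning with a flush. An address occurs at most four times among any $E$ consecutive requests.

**Hints and tags.** Number the flushes from zero. For flush $t$ of address $a$ and $0\le i\le L$, let $d_i$ count the earlier flushes $t'$ of $a$ with $\lfloor t'/2^i\rfloor=\lfloor t/2^i\rfloor$, capped at $E$. These counters can be computed from the number and counters of the previous flush of $a$.

Let $i$ be the largest index with $d_i<E$, which exists because $d_0=0$. Define
$$\mathsf{hint}(t)=(i,d_i),\qquad \mathsf{tag}(t)=(a,i,d_i,\lfloor t/2^i\rfloor).$$
A hint has $O(\log L)$ bits. Distinct flushes have distinct tags, since a tag specifies an address, an interval and a rank within that interval.

The next fetch of $a$ guesses the tag from the hint, replacing $t$ by the number of the most recent flush of any address. Call the fetch *late* if this guess is wrong even when the hint is right.

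**Fact 6.2.** *At most $4LT/E$ fetches are late.*

*Proof.* If the fetch after flush $t$ is late, then $i<L$ and $t$ is the last flush of $a$ in its dyadic interval of length $2^i$. By the choice of $i$, the enclosing interval of length $2^{i+1}$ contains at least $E$ flushes of $a$. For each $i$, there are at most $2T/E$ such pairs of an address and an enclosing interval. Each interval has two halves. ∎

**Identifiers.** Let $M$ be the least power of two that is at least $32T$. Choose independent functions $h_1,\dots,h_c$ from tags to $[M]$, each $(L+1)$-wise independent. The identifiers of a flush are the $c$ pairs $(s,h_s(\mathsf{tag}))$. An identifier is *private* if no other flush has it.

**Fact 6.3.** *Except with negligible probability, no identifier belongs to more than $L$ flushes, and only $O(T/E)$ flushes have no private identifier.*

*Proof.* A given identifier belongs to at least $L$ flushes with probability at most $1/L!$.

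For the second assertion, fix $L$ flushes and an index $s$. Suppose that none of their $s$-th identifiers is private. Choose a representative in each of their collision classes, taking it outside the fixed flushes whenever possible. At least $r=\lceil L/2\rceil$ of the fixed flushes are not representatives. A union bound over $r$ such flushes and their representatives bounds the probability by
$$2^L(2T/M)^r\le2^{-L}.$$
Thus all $L$ flushes lack a private identifier with probability at most $2^{-cL}$. Apply (1) with $\mu=2T2^{-c}$ and $k=\beta=L$. ∎

### 6.2 The Algorithm

The garbler samples an independent uniform label $R[x]$ for each of the $n=cM$ identifiers. Besides the cache, we use a labeled store, an archive, and three lossy memories with independent hash functions:

- $\mathcal H$ holds hints and is indexed by addresses. Its constants are unused.
- $\mathcal W$ and $\mathcal R$ are indexed by identifiers, and both have the constants $R$. Their hints are unused.

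The *record* of a flush contains its address, value, number and counters, and the identifier–label pairs it obtained. It has $W+\tilde O(L)$ bits. The cache keeps a fetched record until the next flush of that address.

> **Algorithm 6.4.**
>
> $\mathsf{Flush}(a)$:
> 1. Compute the new hint and tag. Operate on $a$ in $\mathcal H$, supplying the hint.
> 2. For each identifier–label pair in the previous record of $a$, put a deletion mark in the store.
> 3. Operate on each of the $c$ new identifiers in $\mathcal W$, and include the labels returned in the new record.
> 4. Put the new record under each identifier whose label was returned. Append it to the archive.
>
> $\mathsf{Fetch}(a)$:
> 1. Operate on $a$ in $\mathcal H$, supplying an arbitrary hint. Guess the tag from the answer, using a default hint if none was returned.
> 2. Operate on each of the $c$ identifiers of this tag in $\mathcal R$. For each label returned, perform a get in the store.
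> 3. If some get returns a record with address $a$, accept it. Otherwise, *wait* for the next archive query and obtain the record there.

The main thread has $5T$ rounds. A round performs a program step, serves a request, or waits. Every round executes the same sequence of object operations, making the unneeded ones idle. It appends one record or blank to the archive, so a wait lasts at most $L^5$ rounds.

### 6.3 Putting it Together

**Size.** A round has one step circuit, $O(\log E)$ cache operations, and $O(c)$ operations on the store and the lossy memories. It also evaluates $O(c)$ hash functions and updates the counters. Lemmas 4.4 and 4.6, Corollary 4.5 and Theorem 5.1 give size $O(S)+\tilde O((W+L)L)$ per round.

**Obliviousness.** Replace the cache RAM, the archive and the three lossy memories by their specifications and independent traces. Fix the functions $h_s$ and the three functions $g$.

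Consider the execution in which the store answers correctly. Outside the store, labels are copied but never inspected. Hence the types and identifiers of the store's operations are independent of $R$, and so are the output and the waiting times. By Property 2 for $\mathcal R$, each identifier has at most one get, even when a guess is wrong. Lemma 4.4 therefore applies. The whole run is valid and its trace has a fixed distribution, up to negligible error.

**Accepted records are current.** By Property 2 for $\mathcal W$, at most one flush stores its record under a given identifier. The next flush of the same address deletes every copy. So any record with address $a$ that a get returns comes from the latest flush of $a$. The archive also returns that record. Thus every completed fetch is right.

**Few fetches wait.** Assume the conclusions of Fact 6.3. We apply Property 3 with the following plans:

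- for $\mathcal H$, the addresses of the requests;
- for $\mathcal W$, the identifiers of the flushes;
- for $\mathcal R$, the identifiers of the previous flush of the same address, for each fetch.

These plans are independent of the functions $g$ and satisfy the repetition condition.

No key is replaced in $\mathcal H$ or $\mathcal W$, so each makes at most $L^7n/E$ errors. A fetch guesses a wrong tag only if $\mathcal H$ errs or the fetch is late. The number of replaced keys in $\mathcal R$ is therefore
$$D\le c\,(L^7n/E+4LT/E)=\tilde O(L^7T/E).$$
Consequently, $\mathcal R$ makes $\tilde O(L^{14}T/E)$ errors.

Consider a fetch that guesses the right tag, and suppose that the corresponding flush has a private identifier $x$. The fetch succeeds without waiting if both of the following hold:

- the flush's operation on $x$ in $\mathcal W$ and the fetch's operation on $x$ in $\mathcal R$ are correct;
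- no earlier replaced operation in $\mathcal R$ used $x$.

Indeed, both operations are then the first on $x$ in their memories, so both return $R[x]$. Since $x$ is private, each error or replacement violates these conditions for at most one fetch.

Including the wrong guesses and the flushes without a private identifier, the number of waiting fetches is
$$\tilde O(L^{14}T/E)=\tilde O(T/L^6)\le T/L^5.$$
They spend at most $T$ rounds waiting. Program steps and requests take at most $4T$ rounds. Except with negligible probability, the program therefore finishes within $5T$ rounds with the right output. This proves Theorem 6.1. ∎

## 7 Conclusion and Future Work

We have shown that symmetric-key garbled RAM does not need the $\log^3T$ term of the recursive position map. In the random oracle model, $\tilde O(\lambda W\log T)$ bits per step suffice for every $W\ge\log T$. Several questions remain.

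1. Can the $\mathrm{poly}(\log\log T)$ factor be removed, perhaps by repeating the bootstrapping as in [ALS21]? Our result is asymptotic, and its constants are far from practical.
2. Can the same bound be obtained from one-way functions? Our network has cycles among its keys, which Lemma 3.2 handles with the random oracle.
3. Is $\Omega(\lambda W\log T)$ necessary for symmetric-key garbling? The oblivious RAM lower bound motivates this target, but we do not prove a lower bound on garbled size.

## References

- **[ALS21]** G. Asharov, W.-K. Lin, E. Shi. Sorting short keys in circuits of size $o(n\log n)$. SODA 2021.
- **[Bat68]** K. Batcher. Sorting networks and their applications. AFIPS 1968.
- **[CH16]** R. Canetti, J. Holmgren. Fully succinct garbled RAM. ITCS 2016.
- **[Cha88]** B. Chazelle. A functional approach to data structures and its use in multidimensional searching. SIAM J. Comput., 1988.
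- **[FNR+15]** C. Fletcher, M. Naveed, L. Ren, E. Shi, E. Stefanov. Bucket ORAM. IACR ePrint, 2015.
- **[FRK+15]** C. Fletcher, L. Ren, A. Kwon, M. van Dijk, S. Devadas. Freecursive ORAM. ASPLOS 2015.
- **[GLO15]** S. Garg, S. Lu, R. Ostrovsky. Black-box garbled RAM. FOCS 2015.
- **[GO96]** O. Goldreich, R. Ostrovsky. Software protection and simulation on oblivious RAMs. J. ACM, 1996.
- **[GTRS25]** T. Gu, A. Tinoco, S. H. G. Rajan, E. Shi. PicoGRAM: Practical garbled RAM from decisional Diffie–Hellman. CRYPTO 2025.
- **[HKO22]** D. Heath, V. Kolesnikov, R. Ostrovsky. EpiGRAM: Practical garbled RAM. EUROCRYPT 2022.
- **[HKO23]** D. Heath, V. Kolesnikov, R. Ostrovsky. Tri-state circuits: A circuit model that captures RAM. CRYPTO 2023.
- **[KJGB06]** L. Kruger, S. Jha, E.-J. Goh, D. Boneh. Secure function evaluation with ordered binary decision diagrams. CCS 2006.
- **[LN18]** K. G. Larsen, J. B. Nielsen. Yes, there is an oblivious RAM lower bound! CRYPTO 2018.
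- **[LO13]** S. Lu, R. Ostrovsky. How to garble RAM programs. EUROCRYPT 2013.
- **[Pip96]** N. Pippenger. Self-routing superconcentrators. J. Comput. Syst. Sci., 1996.
- **[PLS23]** A. Park, W.-K. Lin, E. Shi. NanoGRAM: Garbled RAM with $\tilde O(\log N)$ overhead. EUROCRYPT 2023.
- **[Sch77]** A. Schönhage. Schnelle Multiplikation von Polynomen über Körpern der Charakteristik 2. Acta Informatica, 1977.
- **[SCSL11]** E. Shi, T-H. H. Chan, E. Stefanov, M. Li. Oblivious RAM with $O((\log N)^3)$ worst-case cost. ASIACRYPT 2011.
- **[Wak68]** A. Waksman. A permutation network. J. ACM, 1968.
- **[Yao86]** A. C. Yao. How to generate and exchange secrets. FOCS 1986.
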